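\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\diag}{\operatorname{diag}}

\title{Projective flows and the divergences\\ with a Pythagorean theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pal and Wong proved a generalized Pythagorean theorem for the L-divergence of an exponentially concave function, and Wong extended it to the logarithmic divergences of all constant curvatures. We determine every divergence for which such a theorem holds. On a connected manifold of dimension at least two, the sign of $D(q\mid p)+D(r\mid q)-D(r\mid p)$ is governed by an angle at $q$, however the two directions at $q$ are assigned, if and only if $D$ is the time that a one-parameter group of projective transformations takes to carry a point of a locally convex hypersurface to a tangent hyperplane. This class contains a multi-parameter deformation of every L-divergence, as well as divergences whose geometry is neither projectively flat nor of constant curvature. The directions are those of geodesics exactly for the Bregman and logarithmic divergences. We also show that, locally, a Pythagorean law with arbitrary extra terms is an exact one after a change of scale.
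\end{abstract}

\noindent\emph{MSC 2020:} Primary 53B12; secondary 53B10, 49Q22.

\noindent\emph{Keywords:} information geometry, generalized Pythagorean theorem, L-divergence, projective structure, optimal transport, Ma--Trudinger--Wang tensor.

\section{Introduction}\label{sec:intro}

\begin{definition}[Divergence]\label{def:div}
A divergence on a manifold $M$ is a smooth function $D:M\times M\to[0,\infty)$ which vanishes exactly on the diagonal and such that, for every $q$, the Hessian of $D(\cdot\mid q)$ at $q$ is positive definite. These Hessians form a Riemannian metric $g=\langle\cdot,\cdot\rangle$.
\end{definition}

Unless stated otherwise, $M$ is connected and has dimension $d\ge2$. Our subject is the \emph{Pythagorean defect}
\[
F_q(r,p):=D(q\mid p)+D(r\mid q)-D(r\mid p).
\]
Pal and Wong \cite[Theorem 1.2]{PW18} studied it for the L-divergence of an exponentially concave function on the unit simplex, where it measures the gain from rebalancing a portfolio at an intermediate time. They proved that $F_q(r,p)$ is positive, zero or negative according as the primal geodesic from $q$ to $r$ and the dual geodesic from $q$ to $p$ form an acute, right or obtuse angle.

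Wong \cite{W18} extended the Pythagorean theorem to the divergences
\begin{equation}\label{eq:log}
L^{(\alpha)}_\varphi(r\mid p)=\frac1\alpha\log\bigl(1+\alpha\,\varphi'(p)\cdot(r-p)\bigr)-\bigl(\varphi(r)-\varphi(p)\bigr),
\qquad \alpha\in\R,
\end{equation}
where $\varphi'$ is the Euclidean gradient. The case $\alpha=1$ is the L-divergence, and the case $\alpha=0$, understood as a limit, is the Bregman divergence. We call $D$ \emph{logarithmic} if $M$ can be identified with an open subset of $\R^d$ on which $D$ has the form \eqref{eq:log}. The geometry induced by such a divergence is dually projectively flat and has constant curvature $-\alpha$.

\subsection{Our contributions}
We ask how far the theorem of Pal and Wong can be extended. To avoid building any geometry into the question, we keep only the shape of its conclusion.

\begin{definition}[Pythagorean divergence]\label{def:pyth}
A divergence is Pythagorean if for every $q\in M$ there are maps $u_q,v_q:M\to\R^d$ such that
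\[
\sgn F_q(r,p)=\sgn\bigl(u_q(r)\cdot v_q(p)\bigr)\qquad\text{for all }p,r\in M.
\]
\end{definition}

No regularity of $u_q$ and $v_q$ is required, in either variable. They may be the initial velocities of any two families of curves, written in an orthonormal frame of any metric. One natural choice is the pair of Riemannian gradients
\[
U_q(r):=-\grad D(r\mid\cdot)(q),\qquad V_q(p):=-\grad D(\cdot\mid p)(q).
\]
For the L-divergence these point along the primal and dual geodesics \cite[Section 5.2]{PW18}.

\begin{definition}[Projective divergence]\label{def:proj}
Let $A$ be a real $(d+2)\times(d+2)$ matrix, let $\xi,\eta:M\to\R^{d+2}$ be smooth, and put
\[
G_{r,p}(t):=\eta(p)\cdot e^{tA}\xi(r).
\]
The triple $(A,\xi,\eta)$ \emph{represents} $D$ if, for all $p,r\in M$,
\begin{equation}\label{eq:rep}
G_{r,p}\bigl(D(r\mid p)\bigr)=0,\qquad \kappa(r,p):=G_{r,p}'\bigl(D(r\mid p)\bigr)>0.
\end{equation}
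We call $D$ \emph{projective} if it has a representation for which each $G_{r,p}$ has no other zero in the interval
\[
I(r,p):=\{D(q\mid p)+D(r\mid q):q\in M\}.
\]
\end{definition}

In geometric terms, $\xi$ parametrizes a locally convex hypersurface in projective space whose tangent hyperplane at $p$ is $\eta(p)^\perp$. The number $D(r\mid p)$ is the time at which the flow $e^{tA}$ brings the point $r$ to this hyperplane. Here is our main result.

\begin{theorem}[Classification of Pythagorean divergences]\label{thm:main}
For a divergence $D$ on a connected manifold of dimension $d\geq2$, the following are equivalent.
\begin{enumerate}
\item[(i)] $D$ is Pythagorean.
\item[(ii)] $\sgn F_q(r,p)=\sgn\langle U_q(r),V_q(p)\rangle$ for all $p,q,r\in M$.
\item[(iii)] $D$ is projective.
\end{enumerate}
In this case $A$ is unique up to conjugation and the addition of a multiple of the identity, and each $U_q$ and each $V_q$ is a diffeomorphism from $M$ onto an open subset of $T_qM$.
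\end{theorem}

The theorem is global and assumes no convexity, completeness or simple connectivity. It fails for $d=1$, and it fails if $\R^d$ is replaced by $\R^{d+1}$ in Definition \ref{def:pyth} (Remark \ref{rem:sharp}).

The implication (iii)$\Rightarrow$(ii) contains the theorem of Pal and Wong and goes well beyond the family \eqref{eq:log}. For instance, let $\varphi$ be an exponentially concave function on the open simplex $\Delta_n$ satisfying their regularity assumption, and let $\pi$ be its portfolio map. For any weights $w_1,\dots,w_n>0$, the equation
\begin{equation}\label{eq:Tw}
\sum_{i=1}^n\pi_i(p)\frac{r_i}{p_i}\,e^{-w_iT_w(r\mid p)}=e^{\varphi(r)-\varphi(p)}
\end{equation}
defines a Pythagorean divergence $T_w$ (Example \ref{ex:Tw}). It is the L-divergence when all $w_i=1$. Every non-scalar matrix $A$ occurs (Example \ref{ex:all}), and the induced geometry need not be projectively flat or of constant curvature (Example \ref{ex:product}).

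Our second result shows what distinguishes the logarithmic divergences inside this class. A statement about \emph{nearby} points is one that holds in some neighborhood of the diagonal of $M^2$ or $M^3$.

\begin{theorem}[Geodesic Pythagorean theorem]\label{thm:geo}\
\begin{enumerate}
\item[(i)] A projective divergence is logarithmic if and only if $A-\lambda I$ has rank one for some $\lambda\in\R$.
\item[(ii)] Fix any Riemannian metric and any two affine connections on $M$. Suppose that $F_q(r,p)=0$ for all nearby $p,q,r$ such that the short geodesic of the first connection from $q$ to $r$ is orthogonal to the short geodesic of the second from $q$ to $p$. Then every point has a neighborhood on which $D$ is logarithmic, with $\alpha$ independent of the point. If $D$ is also Pythagorean, it is logarithmic on all of $M$.
\end{enumerate}
\end{theorem}

Part (ii) is the converse of \cite[Theorem 16]{W18}. Together they say that, locally, the classical geodesic form of the theorem holds for the divergences \eqref{eq:log} and for no others.

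Finally, some Pythagorean theorems carry extra terms. In Kurose's theorem \cite{K94}, the sum $s+t$ of the divergences along the two legs is replaced by $s+t-kst$. Our third result shows that extra terms never give anything new locally. By a \emph{direction map} we mean a smooth map $(q,r)\mapsto u_q(r)\in T_qM$, defined for nearby $q,r$, such that $u_q$ vanishes at $q$ and has the identity as its differential there. The inverse exponential map of an affine connection is an example.

\begin{theorem}[Laws with extra terms]\label{thm:law}
Fix a Riemannian metric on $M$, direction maps $u$ and $v$, and a smooth function $f$ near the origin of $[0,\infty)^2$. Suppose that
\begin{equation}\label{eq:law}
D(r\mid p)=f\bigl(D(r\mid q),D(q\mid p)\bigr)
\end{equation}
for all nearby $p,q,r$ such that $u_q(r)$ is orthogonal to $v_q(p)$. Then there is a smooth function $\Lambda$, with $\Lambda(0)=0$ and $\Lambda'(0)=1$, such that
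\[
\Lambda(f(s,t))=\Lambda(s)+\Lambda(t)
\]
for small $s,t$. Every point has a neighborhood on which $\Lambda\circ D$ is projective. If $u$ or $v$ is the inverse exponential map of an affine connection, then $\Lambda\circ D$ is logarithmic there.
\end{theorem}

\subsection{Related literature}
The Pythagorean theorem for Bregman divergences is due to Nagaoka and Amari; see \cite{A16}. Kurose \cite{K94} proved his version on statistical manifolds of constant curvature. The exact theorems in \cite{PW18,W18} live on the same class of manifolds, and Wong and Yang \cite{WY19} showed that the two kinds of divergence are monotone functions of each other. The converse in \cite{W18} starts from a geometry of constant curvature and constructs a logarithmic divergence that induces it. It does not address which divergences satisfy a Pythagorean theorem, and the induced geometry does not determine such a divergence (Example \ref{ex:product}). We take the use of the gradients $U$ and $V$ from \cite{AA15,PW18}.

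Our proof passes through the Ma--Trudinger--Wang (MTW) tensor of optimal transport \cite{MTW05}. Its relation to the level sets of differences of costs is known from Loeper \cite{L09} and Kim and McCann \cite{KM10}, and Wong and Yang \cite{WY22} brought it into information geometry. Nguyen \cite{N24} found the costs of the form $c(x\cdot y)$ whose MTW tensor vanishes, and studied their $c$-divergences. Corollary \ref{cor:local} gives a local Pythagorean theorem for these divergences.

One step of our argument is classical in another language. The local passage from a vanishing MTW tensor to a flat projective structure is a real form of the flatness criterion of Hachtroudi and Chern \cite{H37,C75}. For the Kim--McCann metric it corresponds to the local classification of Bochner-bi-Lagrangian connections by elements of $\mathfrak{sl}(d+2,\R)$, due to Cahen and Schwachh\"ofer \cite{CS09} following Bryant \cite{B01}. We claim no novelty for this step. We prove it directly because our global argument uses the connection that appears in the proof.

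\subsection{Outline of the paper}
Section \ref{sec:cos} proves a law of cosines for projective divergences and gives examples. In Section \ref{sec:structure} we attach to a Pythagorean divergence a flat projective structure on $M\times\R$ and deduce Theorem \ref{thm:main}. Theorems \ref{thm:geo} and \ref{thm:law} are proved in Section \ref{sec:geo}. Two algebraic proofs are deferred to the Appendix.

\section{Projective divergences and the law of cosines}\label{sec:cos}

\subsection{Preliminaries}
In local coordinates, $\partial_i$ and $\partial_i'$ act on the first and second argument of $D$, and repeated indices are summed. The first derivatives of $D$ vanish on the diagonal. There, the metric and the primal and dual connections are given by
\[
g_{ij}=-\partial_i\partial_j'D,\qquad
\Gamma_{ijk}=-\partial_i\partial_j\partial_k'D,\qquad
\Gamma^*_{ijk}=-\partial_i'\partial_j'\partial_kD.
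\]
The connections $\nabla$ and $\nabla^*$ are torsion-free and satisfy
$X\langle Y,Z\rangle=\langle\nabla_XY,Z\rangle+\langle Y,\nabla^*_XZ\rangle$; see \cite{E92} or \cite[Section 6.2]{A16}.

The formula for $g_{ij}$ shows that $U$ and $V$ are direction maps. We write $U_q^{-1}$ and $V_q^{-1}$ for their local inverses near $0$. The function $F_q$ vanishes when either argument equals $q$, and
\begin{equation}\label{eq:dF}
\dd_pF_q(r,p)\big|_{p=q}=\langle U_q(r),\cdot\rangle,\qquad
\dd_rF_q(r,p)\big|_{r=q}=\langle V_q(p),\cdot\rangle .
\end{equation}
Interchanging the arguments of $D$ interchanges $U$ with $V$ and $\nabla$ with $\nabla^*$. It also replaces a representation $(A,\xi,\eta)$ by $(A^\top,\eta,\xi)$. We refer to this symmetry as duality.

\subsection{The law of cosines}

\begin{proposition}[Law of cosines]\label{prop:cos}
Let $(A,\xi,\eta)$ represent $D$. At every point, both $\xi,\partial_1\xi,\dots,\partial_d\xi,A\xi$ and $\eta,\partial_1\eta,\dots,\partial_d\eta,A^\top\eta$ are bases of $\R^{d+2}$. For all $p,q,r\in M$,
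\begin{equation}\label{eq:decomp}
e^{D(r\mid q)A}\xi(r)\in\R\,\xi(q)+\frac{\kappa(r,q)}{\kappa(q,q)}\,\dd\xi_q\bigl(U_q(r)\bigr),
\end{equation}
\begin{equation}\label{eq:cos}
G_{r,p}\bigl(D(q\mid p)+D(r\mid q)\bigr)
=\frac{\kappa(r,q)\,\kappa(q,p)}{\kappa(q,q)}\,\bigl\langle U_q(r),V_q(p)\bigr\rangle .
\end{equation}
\end{proposition}

\begin{proof}
Differentiating the first identity in \eqref{eq:rep}, with $D=D(r\mid p)$, gives
\begin{equation}\label{eq:first}
\eta(p)\cdot e^{DA}\partial_i\xi(r)=-\kappa(r,p)\,\partial_iD,\qquad
\partial_j\eta(p)\cdot e^{DA}\xi(r)=-\kappa(r,p)\,\partial_j'D.
\end{equation}
Evaluate \eqref{eq:rep} and \eqref{eq:first} at $r=p=q$, and do the same with the derivative in $p$ of the first equation in \eqref{eq:first}. We obtain
\begin{equation}\label{eq:diag}
\eta\cdot\xi=\eta\cdot\partial_i\xi=\partial_j\eta\cdot\xi=0,\qquad
\eta\cdot A\xi=\kappa(q,q),\qquad
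\partial_j\eta\cdot\partial_i\xi=\kappa(q,q)\,g_{ij}.
\end{equation}
In particular $\xi\neq0$. Pairing a linear relation among $\xi,\partial_i\xi,A\xi$ first with $\eta$ and then with $\partial_j\eta$ shows that the relation is trivial. The statement for $\eta$ is dual.

The vector $z=e^{D(r\mid q)A}\xi(r)$ is orthogonal to $\eta(q)$, so $z=c\,\xi(q)+\dd\xi_q(X)$ for some $c\in\R$ and $X\in T_qM$. Pairing with $\partial_j\eta(q)$ and using \eqref{eq:first} and \eqref{eq:diag}, we get $\kappa(q,q)X=\kappa(r,q)U_q(r)$. This is \eqref{eq:decomp}.

The left side of \eqref{eq:cos} equals $\eta(p)\cdot e^{D(q\mid p)A}z$. The term $c\,\xi(q)$ contributes zero by \eqref{eq:rep}. The term $\dd\xi_q(X)$ contributes $\kappa(q,p)\langle X,V_q(p)\rangle$ by \eqref{eq:first}.
\end{proof}

Let $\mathbb S$ be the sphere of rays in $\R^{d+2}$, and let $[z]$ be the ray through $z$. By Proposition \ref{prop:cos}, the map
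\begin{equation}\label{eq:dev}
\delta:M\times\R\to\mathbb S,\qquad\delta(x,t)=[e^{tA}\xi(x)],
\end{equation}
is a local diffeomorphism.

\begin{proposition}[Global coordinates]\label{prop:coord}
If $D$ has a representation, then $U_q$ and $V_q$ are diffeomorphisms from $M$ onto open subsets of $T_qM$.
\end{proposition}

\begin{proof}
By duality it is enough to treat $U_q$. Consider the affine space
\[
H=\{z:\eta(q)\cdot z=0,\ \eta(q)\cdot Az=\kappa(q,q)\}.
\]
The map $c\,\xi(q)+\dd\xi_q(X)\mapsto X$ is an affine isomorphism from $H$ to $T_qM$. By \eqref{eq:decomp}, the ray $\delta(r,D(r\mid q))$ meets $H$ at the point corresponding to $U_q(r)$. Since $\delta$ is a local diffeomorphism, so is $U_q$.

Suppose $U_q(r)=U_q(r')$. Then $\xi(r')$ is a positive multiple of $e^{cA}\xi(r)$, where $c=D(r\mid q)-D(r'\mid q)$. Hence, for every $p$, both $D(r\mid p)$ and $D(r'\mid p)+c$ are simple zeros of $G_{r,p}$. They agree at $p=q$. The set of $p$ at which they agree is closed, and it is open by the implicit function theorem. Thus $D(r\mid\cdot)=D(r'\mid\cdot)+c$ on $M$. Comparing minimizers gives $r=r'$.
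\end{proof}

\subsection{Examples}
In the first three examples $G_{r,p}'>0$ on all of $\R$, so the condition on $I(r,p)$ is automatic.

\begin{example}[Logarithmic divergences]\label{ex:log}
For $\alpha\ne0$, the divergence \eqref{eq:log} is the zero of
\[
G_{r,p}(t)=\frac1\alpha\Bigl(e^{\alpha t}-e^{\alpha(\varphi(p)-\varphi(r))}\bigl(1+\alpha\varphi'(p)\cdot(r-p)\bigr)\Bigr).
\]
Here $A=\diag(\alpha,0,\dots,0)$ and $\xi(r)=(1,e^{-\alpha\varphi(r)},e^{-\alpha\varphi(r)}r)$. For $\alpha=0$, take $G_{r,p}(t)=t-L^{(0)}_\varphi(r\mid p)$ and $e^{tA}\xi(r)=(1,r,\varphi(r)+t)$, with $A$ nilpotent of rank one. In both cases, differentiating \eqref{eq:log} gives $g=-\varphi''-\alpha\varphi'\varphi'^{\top}$ and
\begin{equation}\label{eq:Ulog}
U_q(r)=\frac{r-q}{1+\alpha\varphi'(q)\cdot(r-q)}.
\end{equation}
\end{example}

\begin{example}[Weighted L-divergences]\label{ex:Tw}
Let $n\ge3$, and let $\varphi$ be smooth on $\Delta_n$ with $e^\varphi$ having negative definite Hessian. The portfolio map
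\[
\pi_i(p)=p_i\bigl(1+\varphi'(p)\cdot(e_i-p)\bigr)
\]
takes values in $\Delta_n$, and the L-divergence is
\[
T(r\mid p)=\log\Bigl(\sum_i\pi_i(p)\frac{r_i}{p_i}\Bigr)-\varphi(r)+\varphi(p);
\]
see \cite[Section 2.3]{PW18}. Given $w_1,\dots,w_n>0$, take
\[
A=\diag(0,-w_1,\dots,-w_n),\qquad
\xi(r)=\bigl(1,e^{-\varphi(r)}r\bigr),\qquad
\eta(p)=\Bigl(1,-e^{\varphi(p)}\Bigl(\frac{\pi_i(p)}{p_i}\Bigr)_{i}\Bigr).
\]
Then $G_{r,p}$ increases from $-\infty$ to $1$, and its zero is the number $T_w(r\mid p)$ in \eqref{eq:Tw}. This zero is smooth in $(r,p)$, and
\[
\frac{T}{\max_iw_i}\le T_w\le\frac{T}{\min_iw_i}.
\]
So $T_w$ is a projective divergence. By Theorem \ref{thm:geo} it is logarithmic only when all the weights are equal.
\end{example}

\begin{example}[Non-constant curvature]\label{ex:product}
Let $M$ be the product of an open ball of radius $\pi/4$ in the unit sphere $S^k$ with the hyperbolic space $\mathbb H^m$, where $k,m\ge1$. Let $\rho_1$ and $\rho_2$ be the distances between $r$ and $p$ in the two factors, and put
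\[
D(r\mid p)=\log\cosh\rho_2-\log\cos\rho_1 .
\]
This is the zero of $G_{r,p}(t)=e^t\cos\rho_1-\cosh\rho_2$. In the standard models, $\cos\rho_1$ and $\cosh\rho_2$ are bilinear forms on $\R^{k+1}$ and $\R^{m+1}$. Hence $D$ is projective, with $A=\diag(I_{k+1},0_{m+1})$.

The induced metric is the product metric, and $\nabla=\nabla^*$ is its Levi-Civita connection. If $k+m\geq3$, the curvature is not constant, so by Beltrami's theorem $\nabla$ is not projectively flat. If $k=m=1$, then $D$ induces the same flat geometry as $\frac12|r-p|^2$, although it is not logarithmic.
\end{example}

\begin{example}[Every non-scalar matrix occurs]\label{ex:all}
If $A$ is not scalar, choose a basis of $\R^{d+2}$ of the form $z,e_1,\dots,e_d,Az$. For $r,p\in\R^d$ put $\xi(r)=z+r^ie_i-\frac12|r|^2Az$, and define $\eta(p)$ by
\[
\eta(p)\cdot z=-\tfrac12|p|^2,\qquad \eta(p)\cdot e_i=p^i,\qquad \eta(p)\cdot Az=1.
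\]
Then $G_{r,p}(0)=-\frac12|r-p|^2$ and $G_{0,0}'(0)=1$. By the implicit function theorem, the small zero of $G_{r,p}$ is a projective divergence on a small ball about the origin.
\end{example}

\section{Geometric structure induced by a Pythagorean divergence}\label{sec:structure}

\subsection{Reduction to gradients}
We first replace the arbitrary maps of Definition \ref{def:pyth} by $U$ and $V$.

\begin{lemma}\label{lem:sign}
Let $D$ be Pythagorean. Then $\sgn F_q(r,p)=\sgn\langle U_q(r),V_q(p)\rangle$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\langle U_q(r),V_q(p)\rangle\ne0$;
\item[(ii)] $V_q(p)\neq0$ and $U_q$ is a local diffeomorphism at $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the subscript $q$. Let $r_1,r_2,\dots$ be finitely many points and let $w\in T_qM$ satisfy $\langle U(r_i),w\rangle\ne0$ for all $i$. By \eqref{eq:dF}, the point $p'=V^{-1}(\epsilon w)$ satisfies, for small $\epsilon>0$,
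\begin{equation}\label{eq:pattern}
\sgn\bigl(u(r_i)\cdot v(p')\bigr)=\sgn\langle U(r_i),w\rangle\qquad\text{for all }i.
\end{equation}
Suppose in particular that $U(r_1),\dots,U(r_d)$ is a basis. Then all $2^d$ strict sign patterns occur in \eqref{eq:pattern}, which rules out any linear relation among $u(r_1),\dots,u(r_d)$. So these vectors form a basis too.

(i) Choose a basis $e_1,\dots,e_d$ with sum $U(r)$, so close to $U(r)/d$ that every $\langle e_i,V(p)\rangle$ has the sign of $\langle U(r),V(p)\rangle$. Put $r_i=U^{-1}(\epsilon e_i)$ with $\epsilon>0$ small. By \eqref{eq:dF}, every $u(r_i)\cdot v(p)$ has this sign as well. Write $u(r)=\sum a_iu(r_i)$. It suffices to show that all $a_i>0$.

If not, define $w$ by $\langle e_i,w\rangle=-1$ when $a_i>0$ and $\langle e_i,w\rangle=d$ otherwise. Then $\langle U(r),w\rangle>0$. Applying \eqref{eq:pattern} to $r,r_1,\dots,r_d$ gives a point $p'$ with $u(r)\cdot v(p')>0$ and $a_i\,u(r_i)\cdot v(p')\le0$ for all $i$. This is a contradiction.

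(ii) By (i) we may assume that the inner product is zero. Then $\langle U(\cdot),V(p)\rangle$ takes both signs in every neighborhood of $r$. By (i) so does $F(\cdot,p)$, and hence $F(r,p)=0$.
\end{proof}

In particular, every Pythagorean divergence has the following local property:
\begin{equation}\label{eq:O}
\text{for nearby }p,q,r,\qquad\langle U_q(r),V_q(p)\rangle=0\ \Longrightarrow\ F_q(r,p)=0 .
\end{equation}

\subsection{The MTW tensor}
For fixed $x$, the map $y\mapsto\zeta=\dd_xD(x\mid y)$ is a diffeomorphism from a neighborhood of $x$ onto a neighborhood of $0\in T_x^*M$. We may therefore define
\[
Q_x(\zeta,X):=\bigl(\nabla^2D(\cdot\mid y)\bigr)_x(X,X),\qquad X\in T_xM.
\]
Let $\partial_\omega$ denote differentiation in $\zeta$ in the direction $\omega\in T_x^*M$. The MTW tensor of the cost $D$ vanishes at $(x,y)$ when
\begin{equation}\label{eq:MTW}
\partial_\omega^2Q_x(\zeta,X)=0\qquad\text{whenever }\omega(X)=0.
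\end{equation}
This is the usual condition, since replacing $\nabla^2$ by a coordinate Hessian changes $Q_x$ by a term linear in $\zeta$.

Property \eqref{eq:O} concerns right angles based on the diagonal only. The next lemma shows that these are enough to test the tensor off the diagonal.

\begin{lemma}\label{lem:MTW}
If \eqref{eq:O} holds, then \eqref{eq:MTW} holds for all nearby $x,y$.
\end{lemma}

\begin{proof}
Consider quadruples $(q,e,\tau,b)$, where $e\in T_qM$ is a unit vector, $\tau\in\R$ is small, and $b\in T_qM$ is small and orthogonal to $e$. Put
\[
\ell(\tau)=U_q^{-1}(\tau e),\qquad y(b)=V_q^{-1}(b),\qquad
\Psi(q,e,\tau,b)=\Bigl(\ell(\tau),\frac{\dot\ell(\tau)}{\|\dot\ell(\tau)\|},y(b)\Bigr).
\]
The map $\Psi$ takes values in the product of the unit tangent bundle with $M$. Its source and target both have dimension $3d-1$, and $\Psi(q,e,0,0)=(q,e,q)$.

At such a point, the first and last components of $\Psi$ have variations $\delta q+\delta\tau\,e$ and $\delta q+\delta b$, with $\delta b\perp e$. If both vanish, then $\delta\tau=0$, $\delta b=0$ and $\delta q=0$, and the middle component varies by $\delta e$. So $\dd\Psi$ is invertible there. Unit spheres are compact. Hence every $(x,X,y)$ with $x,y$ nearby and $\|X\|=1$ has the form $\Psi(q,e,\tau_0,b_0)$, with $(\tau_0,b_0)$ so small that \eqref{eq:O} applies.

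For $(\tau,b)$ close to $(\tau_0,b_0)$ we then have
\[
D\bigl(\ell(\tau)\mid y(b)\bigr)=D\bigl(\ell(\tau)\mid q\bigr)+D\bigl(q\mid y(b)\bigr).
\]
Put $\zeta_b=\dd_xD(x\mid y(b))$. Differentiating once and twice in $\tau$ at $\tau_0$, we see that
\[
\zeta_b(\dot\ell)\qquad\text{and}\qquad Q_x(\zeta_b,\dot\ell)+\zeta_b(\nabla_{\dot\ell}\dot\ell)
\]
do not depend on $b$. The map $b\mapsto\zeta_b$ is an immersion of a $(d-1)$-dimensional set. By the first statement, it covers a neighborhood of $\zeta_{b_0}$ in the affine hyperplane $\{\zeta:\zeta(X)=\zeta_{b_0}(X)\}$. By the second, $Q_x(\cdot,X)$ is affine on this neighborhood. This gives \eqref{eq:MTW}.
\end{proof}

\begin{lemma}\label{lem:cubic}
If \eqref{eq:MTW} holds for all nearby $x,y$, then there are a smooth field of endomorphisms $B$ and a smooth vector field $C$ on $M$ such that, for $(x,\zeta)$ near the zero section,
\[
Q_x(\zeta,X)=g(X,X)+2\,\zeta(X)\,\zeta(BX)+\zeta(X)^2\,\zeta(C).
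\]
\end{lemma}

The proof is in the Appendix.

\subsection{A flat projective structure on $M\times\R$}
In this subsection we assume the conclusion of Lemma \ref{lem:cubic}. Let $\hat\nabla$ be the torsion-free connection on $M\times\R$ whose geodesics $(x(\tau),t(\tau))$ satisfy
\[
\nabla_{\dot x}\dot x=-2\dot t\,B\dot x-\dot t^{\,2}C,\qquad \ddot t=g(\dot x,\dot x).
\]
It is invariant under translations in $t$. For a smooth function $h$ on $M$, define the quadratic form
\[
S_h(X):=\nabla^2h(X,X)-g(X,X)-2\,\dd h(X)\,\dd h(BX)-\dd h(X)^2\,\dd h(C).
\]
Where a geodesic is tangent to the graph of $h$, we have $\dot t=\dd h(\dot x)$, and so
\[
\frac{\dd^2}{\dd\tau^2}\bigl(h(x)-t\bigr)=S_h(\dot x).
\]
Thus $S_h$ is the second fundamental form of the graph, and it vanishes identically if and only if the graph is totally geodesic. In this notation Lemma \ref{lem:cubic} reads
\begin{equation}\label{eq:near}
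S_{D(\cdot\mid y)+c}=0\ \text{ at }x,\qquad\text{for nearby }x,y\text{ and all }c\in\R.
\end{equation}
So at every point of $M\times\R$, a nonempty open set of hyperplanes are tangent to totally geodesic hypersurfaces. The Appendix derives the following from this fact.

\begin{lemma}\label{lem:flat}
Every point of $M\times\R$ has a chart in which the geodesics of $\hat\nabla$ are straight lines up to parametrization.
\end{lemma}

Next we extend \eqref{eq:near} to all pairs of points. This step makes the classification global.

\begin{lemma}\label{lem:global}
If $D$ is Pythagorean, then $S_{D(\cdot\mid p)}=0$ on all of $M$, for every $p\in M$.
\end{lemma}

\begin{proof}
Let $h=D(\cdot\mid p)$ and $M'=\{\dd h\ne0\}$. For $q\in M'$ we have $V_q(p)\ne0$, so
\[
K_q=\{r\text{ near }q:\langle U_q(r),V_q(p)\rangle=0\}
\]
is a hypersurface through $q$, with tangent space $\ker\dd h_q$ at $q$. Put $p'=V_q^{-1}(\epsilon V_q(p))$ with $\epsilon>0$ small. By Lemma \ref{lem:sign}(ii), $F_q(r,p)=F_q(r,p')=0$ for $r\in K_q$. This says that $h$ agrees on $K_q$ with both
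\[
h_0=D(\cdot\mid q)+h(q)\qquad\text{and}\qquad h_1=D(\cdot\mid p')-D(q\mid p')+h(q).
\]
By \eqref{eq:near}, the graphs of $h_0$ and $h_1$ are totally geodesic near $q$. They are transversal there, because $\dd h_0=0\ne\dd h_1$ at $q$. Their intersection is therefore totally geodesic of codimension two. By dimension, it coincides near $q$ with the graph of $h$ over $K_q$. Consequently
\begin{equation}\label{eq:SK}
S_h(X)=0\qquad\text{for every vector $X$ tangent to $K_q$ at a point near $q$.}
\end{equation}

We use \eqref{eq:SK} three times. First, at $q$ itself it shows that $S_h$ vanishes on $\ker\dd h_q$. As $q\in M'$ is arbitrary, $S_h(X)=\dd h(X)\beta(X)$ for a smooth one-form $\beta$ on $M'$.

Second, the restriction of $h$ to $K_q$ equals that of $h_0$, so it has a nondegenerate minimum at $q$. Its differential is thus nonzero at all other points of $K_q$ near $q$. At those points \eqref{eq:SK} forces $\beta$ to vanish on the tangent space of $K_q$. Since $\dim K_q\geq1$, continuity shows that $\beta_q$ vanishes on $\ker\dd h_q$. Hence $S_h(X)=\nu\,\dd h(X)^2$ for a smooth function $\nu$ on $M'$.

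Third, \eqref{eq:SK} now gives $\nu=0$ at the points of $K_q\setminus\{q\}$ near $q$, and so $\nu(q)=0$.

We conclude that $S_h=0$ on $M'$, and hence on $\overline{M'}$. At a point of $\overline{M'}\setminus M'$ this equation reads $\nabla^2h=g$. Such a point is an isolated critical point of $h$, so it lies in the interior of $\overline{M'}$. Thus $\overline{M'}$ is nonempty, open and closed, and it equals $M$.
\end{proof}

\begin{proposition}\label{prop:develop}
If $S_{D(\cdot\mid p)}=0$ on $M$ for every $p\in M$, then $D$ has a representation.
\end{proposition}

\begin{proof}
We use the local form of the fundamental theorem of projective geometry. It states that a diffeomorphism between connected open subsets of $\mathbb S$ which preserves arcs of great circles is induced by an invertible linear map, unique up to a positive factor.

Let $\tilde M$ be the universal cover of $M$. Continuing the charts of Lemma \ref{lem:flat} along paths gives a developing map, that is, a local diffeomorphism $\delta:\tilde M\times\R\to\mathbb S$ which sends geodesics to great circles. It is unique up to an invertible linear map. Since translations in $t$ preserve $\hat\nabla$, we have $\delta(x,t+s)=P(s)\delta(x,t)$ for a unique matrix $P(s)$ with $|\det P(s)|=1$. The map $P$ is a continuous homomorphism, so $P(s)=e^{sA}$ for some $A$. Thus $\delta(x,t)=[e^{tA}\xi(x)]$ for a smooth unit vector $\xi$ on $\tilde M$.

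For $p\in M$, the graph of $D(\cdot\mid p)$ over $\tilde M$ is a connected totally geodesic hypersurface. So $\delta$ maps it into a single great hypersphere $\eta(p)^\perp$, where $|\eta(p)|=1$. The graph is transversal to $\partial/\partial t$, so $\kappa(\cdot,p)$ never vanishes on $\tilde M$. We choose the sign of $\eta(p)$ to make it positive. The vector $\eta(p)$ is smooth in $p$, because it is determined by the tangent hyperplane of the graph above one fixed point of $\tilde M$.

It remains to see that $\xi$ descends to $M$. Let $\tilde q$ lie above $q$, and apply Proposition \ref{prop:cos} to the corresponding local lift. By \eqref{eq:diag}, the unit vector $\xi(\tilde q)$ is orthogonal to the $d+1$ independent vectors $\eta(q),\partial_j\eta(q)$, and it satisfies $\eta(q)\cdot A\xi(\tilde q)>0$. These conditions determine it from $q$ alone.
\end{proof}

\subsection{The classification}

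\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose $D$ is projective. The interval $I(r,p)$ contains $D(r\mid p)$, and on this interval $G_{r,p}(t)$ has the sign of $t-D(r\mid p)$. So \eqref{eq:cos} gives (ii). Writing $U_q$ and $V_q$ in an orthonormal basis shows that (ii) implies (i).

Now assume (i). By Lemmas \ref{lem:sign}, \ref{lem:MTW}, \ref{lem:cubic} and \ref{lem:global} and Proposition \ref{prop:develop}, $D$ has a representation. By Proposition \ref{prop:coord}, $U_q$ and $V_q$ are diffeomorphisms onto their images. In particular $V_q(p)\ne0$ for $p\ne q$. Hence Lemma \ref{lem:sign}(ii) gives (ii), the case $p=q$ being trivial. Comparing (ii) with \eqref{eq:cos}, we see that $G_{r,p}(t)$ has the sign of $t-D(r\mid p)$ for every $t\in I(r,p)$. This proves (iii).

For uniqueness, take any representation and pull back the round connection of $\mathbb S$ by the map \eqref{eq:dev}. The graphs of $D(\cdot\mid p)+c$ are totally geodesic both for this connection and for $\hat\nabla$. So the difference $\Theta$ of the two connections satisfies $\Theta(Z,Z)\in H$ for all $Z\in H$, for a nonempty open set of hyperplanes $H$ at each point. This condition is algebraic in $H$, so it holds for all $H$. Therefore $\Theta(Z,Z)\in\R Z$, and the two connections have the same unparametrized geodesics.

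Thus \eqref{eq:dev} is a developing map for $\hat\nabla$, and the maps \eqref{eq:dev} of two representations differ by an invertible matrix $P$. If the two generators are $A$ and $A'$, then $e^{tA'}$ is proportional to $Pe^{tA}P^{-1}$ for all $t$. Hence $A'=PAP^{-1}+\lambda I$.
\end{proof}

\begin{corollary}[Local classification]\label{cor:local}
For a divergence $D$, the following are equivalent.
\begin{enumerate}
\item[(i)] Property \eqref{eq:O} holds.
\item[(ii)] The MTW tensor of $D$ vanishes near the diagonal.
\item[(iii)] Every point has a neighborhood on which $D$ is projective.
\end{enumerate}
\end{corollary}

\begin{proof}
Lemma \ref{lem:MTW} gives (i)$\Rightarrow$(ii), and Theorem \ref{thm:main} gives (iii)$\Rightarrow$(i). Assume (ii). By \eqref{eq:near}, Proposition \ref{prop:develop} applies to a small connected neighborhood $N$ of any given point $o$. Since $G_{o,o}'(0)>0$, we can shrink $N$ so that $G_{r,p}'>0$ on the interval $I(r,p)$ formed within $N$, for all $r,p\in N$.
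\end{proof}

\begin{remark}[Sharpness]\label{rem:sharp}
On $M=\R$ let $D(r\mid p)=\cosh(r-p)-1$. Then
\[
F_q(r,p)=\int_q^r\!\!\int_q^p\cosh(x-y)\,\dd y\,\dd x
\]
has the sign of $(r-q)(p-q)$, so $D$ is Pythagorean. A representation would make the graphs of $h=D(\cdot\mid p)+c$ the geodesics of a connection on $\R^2$. At each point $h''$ would then be a polynomial in $h'$ of degree at most three. But $h''=\sqrt{1+h'^2}$. So Theorem \ref{thm:main} fails for $d=1$.

Next let $D(r\mid p)=\frac12|r-p|^2$ on the sphere $S^d\subset\R^{d+1}$. Then $F_q(r,p)=(r-q)\cdot(p-q)$ is an inner product in $\R^{d+1}$. By Proposition \ref{prop:coord}, no divergence on a compact manifold is projective. So $\R^d$ cannot be enlarged in Definition \ref{def:pyth}.
\end{remark}

\section{Geodesics and laws with extra terms}\label{sec:geo}

\subsection{Generators of rank one}
Call a regular curve $\gamma$ \emph{straight} if $U_{\gamma(\sigma)}(\gamma(\tau))\in\R\,\dot\gamma(\sigma)$ for all $\sigma$ and $\tau$.

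\begin{lemma}\label{lem:rank}
Let $(A,\xi,\eta)$ represent $D$. If a straight curve passes through every point in every direction, then $A-\lambda I$ has rank one for some $\lambda\in\R$.
\end{lemma}

\begin{proof}
Let $\gamma$ be straight with unit speed, and put $z=\xi\circ\gamma$. By \eqref{eq:decomp},
\[
e^{D(\gamma(\tau)\mid\gamma(\sigma))A}z(\tau)\in\spn\bigl(z(\sigma),z'(\sigma)\bigr).
\]
We have $D(\gamma(\tau)\mid\gamma(\sigma))=\frac12(\tau-\sigma)^2+O(|\tau-\sigma|^3)$. Differentiating two and three times in $\tau$ at $\tau=\sigma$ gives
\[
z''+Az\in\spn(z,z'),\qquad z'''+3Az'\in\Pi:=\spn(z,z',Az).
\]
By the first relation, the three-dimensional space $\Pi$ equals $\spn(z,z',z'')$. Differentiating that relation gives $z'''+Az'\in\Pi$. It follows that $z'''\in\Pi$, so $\Pi$ is constant along $\gamma$. Since $Az\in\Pi$ along $\gamma$, also $Az',Az''\in\Pi$. Thus $\Pi$ is invariant under $A$.

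We have shown that $\spn(\xi(q),A\xi(q),\dd\xi_q(X))$ is invariant for every $q$ and every $X\ne0$. As $d\ge2$, intersecting two of these spaces shows that $\Pi_0(q)=\spn(\xi(q),A\xi(q))$ is invariant. Moreover, every nonzero vector of $\R^{d+2}/\Pi_0(q)$ is an eigenvector, so $A$ acts on this quotient as a scalar $\lambda(q)$. This scalar is continuous in $q$ and is an eigenvalue of $A$, so it is constant.

The range of $A-\lambda I$ thus lies in $\Pi_0(q)$ for every $q$. It is nonzero because $\xi$ and $A\xi$ are independent. If it were two-dimensional, it would contain $\xi(q)$ for all $q$, which is impossible because $\xi,\partial_1\xi,\dots,\partial_d\xi$ are independent.
\end{proof}

\begin{lemma}\label{lem:log}
If $(A,\xi,\eta)$ represents $D$ and $A-\lambda I$ has rank one, then $D$ is logarithmic.
\end{lemma}

\begin{proof}
Subtracting $\lambda I$ multiplies $G_{r,p}(t)$ by $e^{-\lambda t}$, so we may assume $A=ab^\top$. Put $\alpha=a\cdot b$ and $\chi(t)=(e^{\alpha t}-1)/\alpha$, with $\chi(t)=t$ if $\alpha=0$. Then $e^{tA}=I+\chi(t)A$. With $k(r,p)=(\eta(p)\cdot a)(b\cdot\xi(r))$ we get
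\[
G_{r,p}(t)=k(r,p)\bigl(\chi(t)-\chi(D(r\mid p))\bigr),\qquad
\kappa(r,p)=k(r,p)\,e^{\alpha D(r\mid p)}.
\]
Since $k(r,q)k(q,p)=k(r,p)k(q,q)$, the law of cosines becomes
\begin{equation}\label{eq:logcos}
-\chi\bigl(-F_q(r,p)\bigr)=\langle U_q(r),V_q(p)\rangle .
\end{equation}

Fix $q$. Use Proposition \ref{prop:coord} to identify $M$ with the open set $U_q(M)$, and put $\varphi=-D(\cdot\mid q)$. By \eqref{eq:logcos}, for each $p$ the function
\[
r\mapsto\chi\bigl(D(r\mid p)+\varphi(r)-\varphi(p)\bigr)
\]
is affine in these coordinates. At $r=p$ it has value $0$ and gradient $\varphi'(p)$. So it equals $\varphi'(p)\cdot(r-p)$, which is \eqref{eq:log}.
\end{proof}

\subsection{Additivity of Pythagorean laws}

\begin{proof}[Proof of Theorem \ref{thm:law}]
Taking $p=q$ or $r=q$ in \eqref{eq:law} gives $f(s,0)=s$ and $f(0,t)=t$ for small $s,t$. We proceed in three steps.

\medskip
\noindent\emph{Step 1: Reduction to gradients.}
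Let $a,b\in T_qM$ be orthogonal for the given metric, with $a$ small. Put $r=u_q^{-1}(a)$ and $p=v_q^{-1}(\epsilon b)$. Differentiating \eqref{eq:law} at $\epsilon=0$ gives $\langle U_q(r),b\rangle=0$. Letting $a$ shrink along its ray gives $\langle a,b\rangle=0$. So the given metric has the same orthogonality relation as $g$, and $U_q(r)$ is parallel to $u_q(r)$. By duality, $V_q(p)$ is parallel to $v_q(p)$. For nearby points, each of these vectors vanishes only on the diagonal. Hence \eqref{eq:law} holds for all nearby $p,q,r$ with $\langle U_q(r),V_q(p)\rangle=0$.

\medskip
\noindent\emph{Step 2: A differential equation for $f$.}
Fix $q$ and $g$-orthonormal vectors $e_1,e_2\in T_qM$. For small nonzero $\sigma,\tau$ put
\[
r=U_q^{-1}(-\sigma e_1),\qquad p=V_q^{-1}(-\tau e_2),\qquad s=D(r\mid\cdot),\qquad t=D(\cdot\mid p).
\]
At $q$ we have $\grad s=\sigma e_1$ and $\grad t=\tau e_2$. Also $s=\frac12\sigma^2+O(|\sigma|^3)$ and $t=\frac12\tau^2+O(|\tau|^3)$ there. Write
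\[
s_{ij}=\nabla^{*2}s(e_i,e_j),\qquad t_{ij}=\nabla^2t(e_i,e_j),\qquad
\mu(t)=f_s(0,t),\qquad\mu^*(s)=f_t(s,0).
\]

The curve $\sigma\mapsto r$ has zero $\nabla$-acceleration at $\sigma=0$. To see this, note that $\partial_k'D(r\mid q)$ is linear in $\sigma$, and differentiate it twice. Differentiating \eqref{eq:law} twice in $\sigma$ at $0$ therefore gives $t_{11}=\mu(t)$. By duality, $s_{22}=\mu^*(s)$.

Now keep $r$ and $p$ fixed and move the vertex of the right angle. Near $q$, the function $f(s,t)$ is constant on the zero set of $\psi=\langle\grad s,\grad t\rangle$. Hence
\[
\dd\psi\wedge(f_s\,\dd s+f_t\,\dd t)=0\qquad\text{at }q;
\]
this also holds, trivially, if $\dd\psi=0$. Since $\nabla$ and $\nabla^*$ are dual, $\dd\psi(e_i)=\tau s_{i2}+\sigma t_{i1}$. Evaluating the two-form on $(e_1,e_2)$, we obtain
\[
f_t\,\tau\,(\tau s_{12}+\sigma\mu)=f_s\,\sigma\,(\tau\mu^*+\sigma t_{12}).
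\]
Put
\[
\varrho(s,t)=\frac{f_s\,\mu^*}{f_t\,\mu},\qquad
a(\sigma)=\frac{\mu^*s_{12}}{\sigma^2},\qquad
b(\tau)=\frac{\mu\,t_{12}}{\tau^2}.
\]
The last identity becomes
\begin{equation}\label{eq:rho}
\varrho-1=\frac{\sigma\tau}{\mu\mu^*}\,\bigl(a(\sigma)-\varrho\,b(\tau)\bigr).
\end{equation}

The smooth function $\varrho$ equals $1$ on both axes, so $\varrho-1=O(st)=O(\sigma^2\tau^2)$. Thus $a(\sigma)-\varrho\,b(\tau)=O(|\sigma\tau|)$. Letting $\sigma\to0$ shows that $a(\sigma)\to b(\tau)$ for every $\tau$, so $b$ is a constant $m$. Letting $\tau\to0$ then gives $a\equiv m$. Now \eqref{eq:rho} reads
\[
(\varrho-1)\Bigl(1+\frac{m\sigma\tau}{\mu\mu^*}\Bigr)=0,
\]
so $\varrho=1$ near the origin.

\medskip
\noindent\emph{Step 3: Conclusion.}
Let $\Lambda$ and $\Lambda^*$ be the primitives of $1/\mu$ and $1/\mu^*$ that vanish at $0$. The equation $\varrho=1$ says that $f$ is constant along the level curves of $\Lambda^*(s)+\Lambda(t)$. Following such a curve to the axis $s=0$ gives $\Lambda(f(s,t))=\Lambda^*(s)+\Lambda(t)$. Setting $t=0$ gives $\Lambda^*=\Lambda$.

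Near any point, $\Lambda\circ D$ is a divergence with metric $g$, and its gradients are positive multiples of $U$ and $V$. So it satisfies \eqref{eq:O}, and it is locally projective by Corollary \ref{cor:local}.

If $u$ is the inverse exponential map of a connection, then by Step 1 the short geodesics of that connection are straight for $\Lambda\circ D$. Lemmas \ref{lem:rank} and \ref{lem:log} show that $\Lambda\circ D$ is locally logarithmic. For $v$, the same argument applied to the dual divergence shows that $A^\top-\lambda I$ has rank one, and Lemma \ref{lem:log} applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geo}]
(i) One direction is Lemma \ref{lem:log}. Conversely, for a logarithmic divergence, Euclidean segments are straight by \eqref{eq:Ulog}, so Lemma \ref{lem:rank} applies.

(ii) Apply Theorem \ref{thm:law} with $f(s,t)=s+t$, for which $\Lambda$ is the identity. The parameter $\alpha$ is determined by \eqref{eq:logcos} at any triple with $F_q(r,p)\ne0$, such as $r=p\neq q$. So it is locally constant, and hence constant. If $D$ is Pythagorean, Theorem \ref{thm:main} gives a representation on all of $M$. Short geodesics of the first connection are straight by Step 1 above, so Lemmas \ref{lem:rank} and \ref{lem:log} apply on all of $M$.
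\end{proof}

\appendix
\section{Technical proofs}

\begin{proof}[Proof of Lemma \ref{lem:cubic}]
Fix $x$ and a ball about $0\in T_x^*M$ on which \eqref{eq:MTW} holds. For $\zeta$ in this ball and $k\geq2$, let
\[
P_k(\omega,X)=\partial_\omega^kQ_x(\zeta,X).
\]
This polynomial is homogeneous of degree $k$ in $\omega$ and of degree $2$ in $X$. Differentiating \eqref{eq:MTW} $k-2$ times shows that $P_k(\cdot,X)$ is affine along every direction that annihilates $X$. For fixed $X\ne0$, choose linear coordinates for $\omega$, the first of which is $\omega(X)$. Each monomial of $P_k(\cdot,X)$ then has degree at most one in the other coordinates. So $P_k(\cdot,X)$ is divisible by $\omega(X)^{k-1}$.

Since $d\ge2$, the quadratic form $(\omega,X)\mapsto\omega(X)$ is irreducible and changes sign. It therefore divides every real polynomial that vanishes on its zero set. Applying this $k-1$ times, we find that $\omega(X)^{k-1}$ divides $P_k$ as a polynomial in $(\omega,X)$. Comparing degrees in $X$ gives $P_4=0$ at every $\zeta$. Thus $Q_x(\cdot,X)$ is a polynomial of degree at most three.

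The same divisibility at $\zeta=0$ shows that its quadratic and cubic parts have the forms $2\zeta(X)\zeta(BX)$ and $\zeta(X)^2\zeta(C)$. Here $B$ and $C$ depend linearly on the Taylor coefficients of $Q_x$ at $0$, so they are smooth in $x$. The constant term is $g(X,X)$. The linear term vanishes because, on the diagonal,
\[
\partial_k'\bigl(\partial_i\partial_jD-\Gamma_{ij}^l\,\partial_lD\bigr)=-\Gamma_{ijk}+\Gamma_{ij}^l\,g_{lk}=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:flat}]
Let $R$ be the curvature tensor of $\hat\nabla$ and let $W$ be its projective Weyl tensor. We recall the following facts \cite{We21,E27}. All traces of $W$ vanish, $W$ satisfies the first Bianchi identity, and $R(X,Y)Z-W(X,Y)Z$ lies in $\spn(X,Y,Z)$. By Weyl's theorem, in dimension at least three the charts we want exist if $W=0$. Our dimension is $d+1\geq3$.

Fix a point, with tangent space $E$. If a hyperplane $H\subset E$ is tangent to a totally geodesic hypersurface, then $R(X,Y)Z\in H$ for all $X,Y,Z\in H$. This condition is algebraic in $H$. By \eqref{eq:near} it holds on a nonempty open set of hyperplanes, so it holds for all of them. Hence $R(X,Y)Y$, and with it $W(X,Y)Y$, lies in $\spn(X,Y)$.

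For $Y\ne0$, the map $X\mapsto W(X,Y)Y$ kills $Y$. It induces a map of $E/\R Y$ for which every nonzero vector is an eigenvector. The induced map is thus a scalar, and this scalar is zero because the trace vanishes. So $W(X,Y)Y=\theta(X,Y)Y$ for some function $\theta$. In coordinates, the $i$th component of $W(X,Y)Y$ vanishes when $Y^i=0$ and is therefore divisible by $Y^i$. Thus $\theta$ is bilinear.

Polarization gives
\[
W(X,Y)Z+W(X,Z)Y=\theta(X,Y)Z+\theta(X,Z)Y.
\]
Taking the trace in $Z$, we get $(d+2)\,\theta(X,Y)=0$. So $W(X,Y)Z$ is alternating in all three arguments, and the Bianchi identity gives $W=0$.
\end{proof}

\end{document}
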